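# Keller's $A_2\square A_2$ identity from an associative product of partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi proved Keller's $A_2\square A_2$ quantum dilogarithm identity by a bijection built with the involution principle. We give a direct bijection with a one-page, self-contained proof. Partitions, written as binary words, carry an associative product, and both sides of the identity count quadruples whose product is empty.

## 1. The theorem

A *partition* $A$ is a finite weakly decreasing sequence of nonnegative integers. Its length $\ell(A)$ is its number of parts, zeros included, and its size $|A|$ is the sum of its parts. Partitions of length $n$ have generating function
$$\mathcal P_n=\frac1{(1-q)(1-q^2)\cdots(1-q^n)}.$$

For a sextuple $h=(R,S,K;U,V,L)$ of partitions, we denote the six lengths by $r,s,k,u,v,l$ and put
$$\operatorname{wt}(h)=rs+uv+kl+|R|+|S|+|K|+|U|+|V|+|L|.$$
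For $\gamma\in\mathbb Z_{\ge0}^4$, write $\gamma'=(\gamma_1,\gamma_3,\gamma_2,\gamma_4)$ and define
$$\mathcal H_\gamma=\{h:(r+k,\ s+k,\ u+l,\ v+l)=\gamma\},\qquad \mathcal V_\gamma=\mathcal H_{\gamma'}.$$
These are the sets of [R, §7]. There, three rectangles of areas $rs$, $uv$, $kl$ are listed as part of $h$, but they are determined by the lengths.

**Theorem.** *For every $\gamma$ there is an explicit weight-preserving bijection $\Phi_\gamma:\mathcal H_\gamma\to\mathcal V_\gamma$. In particular, the series*
$$H_\gamma=\sum_{(r+k,\,s+k,\,u+l,\,v+l)=\gamma}q^{rs+uv+kl}\,\mathcal P_r\mathcal P_s\mathcal P_k\mathcal P_u\mathcal P_v\mathcal P_l$$
*satisfy Keller's coefficient identity*
$$H_\gamma=H_{\gamma'}.\tag{1}$$

### Previous proofs

Identity (1) is the coefficient form of a quantum dilogarithm identity, recalled in Section 4. Keller [K] obtained his identities from cluster categories. Allman and Rimányi [AR] made them explicit in type A and proved them using rapid-decay equivariant cohomology.

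The simplest proofs I know of are those of Rimányi [R], who gives three.

- A short generating-function proof [R, §§5, 8] uses the $q$-binomial theorem and cancellation of infinite products. It gives (1) but no explicit bijection.
- A standard-monomial proof of (1) uses an arc algebra [R, §13].
- The bijection is the main combinatorial theorem of that paper [R, Theorem 7.3]. Its proof [R, §§9–12] uses Algorithm Z, a signed set with thirteen factors, two sign-reversing involutions, and the Garsia–Milne involution principle.

### What is new

The new observation is that the Durfee decomposition can be arranged so that one of its outputs is an *associative* product of its two inputs. The theorem then follows by moving brackets.

The proof quotes no earlier result. It needs no signs, cancellation, infinite products or termination argument. The map $\Phi_\gamma$ uses one elementary cutting operation three times and its inverse three times, whatever the input. It replaces the alternating-path map of [R], and I do not claim that the two maps coincide.

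The cutting operation is assembled from classical pieces. These are the Durfee rectangle splitting, as in Alladi–Gordon [AG] (see also [AB, §§3–4] and [RWY]), and the usual inversion count for $q$-multinomial coefficients [S, §1.7]. Our exchange of two factors is a combinatorial counterpart of the permutation invariance that Lehalleur and Rimányi [LR] found for tuples of matrices with product zero.

Section 2 contains the whole proof of the theorem. Section 3 is an example, and Section 4 deduces the dilogarithm form. Section 5 adds an independent short proof of (1) alone.

## 2. Proof of the theorem

### Words and their product

A *word* is an infinite sequence of 0s and 1s with finitely many 1s. We identify words with partitions: each 1 gives a part, equal to the number of 0s to its left. Thus $\ell(A)$ is the number of 1s, and $|A|$ is the number of pairs consisting of a 0 and a later 1. The all-zero word is the empty partition $\varnothing$. Juxtaposition denotes concatenation.

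Define $A\circ B$ by **overwriting the 1s of $A$, from left to right, with the first $\ell(A)$ letters of $B$.** This product has two properties.

**(a) It is associative.** A word $A$ is determined by the partial map $f_A$ that sends $i\le\ell(A)$ to the position of its $i$th 1. In $A\circ B$, the $i$th 1 of $B$ lands at position $f_A(f_B(i))$ if this is defined, and is unused otherwise. So $f_{A\circ B}=f_A\circ f_B$, and composition of partial maps is associative.

**(b) If $\ell(K)=k$, then $K\circ M=\varnothing$ exactly when $M=0^kL$ for some word $L$.** This is immediate from the definition. The word $L$ is unique. If it has length $l$, then $\ell(M)=l$ and $|M|=|L|+kl$.

### Cutting

Given words $A,B$, define $\operatorname{cut}(A,B)=(R,S,K)$ as follows.

1. Write $B=B_0S$, where $B_0$ consists of the first $\ell(A)$ letters. Overwrite the 1s of $A$ with the letters of $B_0$, recording each 0 of $B_0$ as $*$. Call the result $W$.
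2. Obtain $K$ from $W$ by changing each $*$ to 0. Obtain $R$ from $W$ by deleting the 1s and then changing each $*$ to 1.

**Lemma.** *The map $\operatorname{cut}$ is a bijection from all pairs of words to all triples of words. If $\operatorname{cut}(A,B)=(R,S,K)$, then*
$$A\circ B=K,\qquad \ell(A)=r+k,\qquad \ell(B)=s+k,\qquad |A|+|B|=rs+|R|+|S|+|K|.\tag{2}$$

*Proof.* Let $W$ range over all sequences in $0,*,1$ with finitely many nonzero letters. Step 1 is a bijection $(A,B)\mapsto(W,S)$. To invert it, recover $A$ from $W$ by changing each $*$ to 1, and recover $B_0$ from $W$ by deleting the 0s and then changing each $*$ to 0. Step 2 is a bijection $W\mapsto(R,K)$. To invert it, overwrite the 0s of $K$ with the letters of $R$, recording each 1 of $R$ as $*$.

By construction $K=A\circ B$. The sequence $W$ has $r$ stars and $k$ ones, so $B_0$ has $r$ zeros and $k$ ones. This gives the two lengths. Finally, let $n_{xy}$ count the pairs in $W$ consisting of a letter $x$ and a later letter $y$. Then
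$$|A|=n_{0*}+n_{01},\qquad |B|=n_{*1}+rs+|S|,\qquad |R|=n_{0*},\qquad |K|=n_{01}+n_{*1},$$
which gives the last equality in (2). ∎

### The bijection

Let $Z_\gamma$ be the set of quadruples $(A,B,C,D)$ of words of lengths $\gamma_1,\gamma_2,\gamma_3,\gamma_4$ such that
$$A\circ B\circ C\circ D=\varnothing .$$
Give such a quadruple the weight $|A|+|B|+|C|+|D|$. By (a), we may bracket the product in any way.

**Bracket it as $(A\circ B)\circ(C\circ D)$.** Put $\operatorname{cut}(A,B)=(R,S,K)$ and $\operatorname{cut}(C,D)=(U,V,M)$. The product is $K\circ M$, which by (b) is empty exactly when $M=0^kL$. By the Lemma and (b), the map
$$\psi_\gamma:Z_\gamma\to\mathcal H_\gamma,\qquad (A,B,C,D)\mapsto(R,S,K;U,V,L)$$
is therefore a weight-preserving bijection. The two cuts contribute $rs$ and $uv$ to the weight, and the prefix $0^k$ contributes $kl$.

**Bracket it as $A\circ(B\circ C)\circ D$.** If $\operatorname{cut}(B,C)=(X,Y,N)$, put
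$$(C',B')=\operatorname{cut}^{-1}(Y,X,N).$$
The map $(B,C)\mapsto(C',B')$ is an involution on pairs of words. By (2),
$$C'\circ B'=B\circ C,\qquad \ell(C')=\ell(C),\qquad \ell(B')=\ell(B),\qquad |C'|+|B'|=|B|+|C|.$$
Hence
$$\sigma:Z_\gamma\to Z_{\gamma'},\qquad (A,B,C,D)\mapsto(A,C',B',D)$$
is a weight-preserving bijection.

The composite
$$\Phi_\gamma:\ \mathcal H_\gamma\xrightarrow{\ \psi_\gamma^{-1}\ }Z_\gamma\xrightarrow{\ \sigma\ }Z_{\gamma'}\xrightarrow{\ \psi_{\gamma'}\ }\mathcal H_{\gamma'}=\mathcal V_\gamma$$
is the required bijection, and its inverse is $\Phi_{\gamma'}$. Summing $q^{\operatorname{wt}(h)}$ over both sets gives (1). ∎

## 3. An example

We omit trailing 0s from words. Let $\gamma=(3,3,2,2)$ and
$$h=(01,\ 1,\ 101;\ \ 1,\ 01,\ 1)\in\mathcal H_\gamma .$$
Here $k=2$ and $L=1$, so $M=001$. The six operations are performed in the order of the rows.

| Pair | Words | $W$ | Triple | Operation |
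|---|---|---|---|---|
| $(A,B)$ | $(1011,\ 1101)$ | $101{*}$ | $(01,\ 1,\ 101)$ | $\operatorname{cut}^{-1}$ |
| $(C,D)$ | $(101,\ 0101)$ | ${*}01$ | $(1,\ 01,\ 001)$ | $\operatorname{cut}^{-1}$ |
| $(B,C)$ | $(1101,\ 101)$ | $1{*}01$ | $(1,\ \varnothing,\ 1001)$ | $\operatorname{cut}$ |
| $(C',B')$ | $(1001,\ 111)$ | $1001$ | $(\varnothing,\ 1,\ 1001)$ | $\operatorname{cut}^{-1}$ |
| $(A,C')$ | $(1011,\ 1001)$ | $10{*}{*}$ | $(011,\ 1,\ 1)$ | $\operatorname{cut}$ |
| $(B',D)$ | $(111,\ 0101)$ | ${*}1{*}$ | $(11,\ 1,\ 01)$ | $\operatorname{cut}$ |

The new value of $k$ is 1, so we remove one initial 0 from the last word. This gives
$$\Phi_\gamma(h)=(011,\ 1,\ 1;\ \ 11,\ 1,\ 1)\in\mathcal V_\gamma .$$
Both sextuples have weight 7.

## 4. The dilogarithm form

For completeness we include the routine passage from (1) to the noncommutative identity, following [AR, R]. Let $\mathbb E(z)=\sum_{n\ge0}(-z)^nq^{n^2/2}\mathcal P_n$. Suppose that
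$$y_2y_1=qy_1y_2,\qquad y_1y_3=qy_3y_1,\qquad y_3y_4=qy_4y_3,\qquad y_4y_2=qy_2y_4,$$
and that $y_1y_4=y_4y_1$ and $y_2y_3=y_3y_2$. Put
$$y_{12}=-q^{1/2}y_1y_2,\quad y_{13}=-q^{1/2}y_3y_1,\quad y_{34}=-q^{1/2}y_4y_3,\quad y_{24}=-q^{1/2}y_2y_4 .$$

**Corollary (Keller's identity).**
$$\mathbb E(y_2)\mathbb E(y_3)\mathbb E(y_{12})\mathbb E(y_{34})\mathbb E(y_1)\mathbb E(y_4)=\mathbb E(y_1)\mathbb E(y_4)\mathbb E(y_{13})\mathbb E(y_{24})\mathbb E(y_2)\mathbb E(y_3).$$

*Proof.* If $ba=qab$, then $(ab)^n=q^{n(n-1)/2}a^nb^n$ and $b^na^n=q^{n^2}a^nb^n$. Hence $\mathbb E(-q^{1/2}ab)=\sum_n\mathcal P_n\,b^na^n$. Each side is therefore a sum, over $r,s,k,u,v,l\ge0$, of the scalar
$$(-1)^{r+s+u+v}\,q^{((r-s)^2+(u-v)^2)/2}\,q^{rs+uv}\,\mathcal P_r\mathcal P_s\mathcal P_k\mathcal P_u\mathcal P_v\mathcal P_l$$
times a monomial. The monomials on the left and on the right are, respectively,
$$\begin{aligned}
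y_2^sy_3^u\cdot y_2^ky_1^k\cdot y_3^ly_4^l\cdot y_1^ry_4^v&=q^{kl}\,y_2^{s+k}y_3^{u+l}y_1^{r+k}y_4^{v+l},\\
y_1^ry_4^v\cdot y_1^ky_3^k\cdot y_4^ly_2^l\cdot y_2^uy_3^s&=q^{kl}\,y_1^{r+k}y_4^{v+l}y_2^{u+l}y_3^{s+k}.
\end{aligned}$$
Up to the common factor $\prod_i(-1)^{\gamma_i}q^{\gamma_i^2/2}$, the parts of multidegree $\gamma$ are thus
$$H_\gamma\;q^{-\gamma_1\gamma_2-\gamma_3\gamma_4}\,y_2^{\gamma_2}y_3^{\gamma_3}y_1^{\gamma_1}y_4^{\gamma_4}
\qquad\text{and}\qquad
H_{\gamma'}\;q^{-\gamma_1\gamma_3-\gamma_2\gamma_4}\,y_1^{\gamma_1}y_4^{\gamma_4}y_2^{\gamma_2}y_3^{\gamma_3}.$$
The expressions multiplying $H_\gamma$ and $H_{\gamma'}$ are equal by the commutation relations. Now apply (1). ∎

## 5. The identity alone, with matrices in place of words

If only (1) is wanted, one can instead compute a single probability in two ways. This section is independent of Section 2. It uses the rank strata and the potential of [AR], with cohomology replaced by counting over a finite field. The counting device is standard in Donaldson–Thomas theory [BBS, M].

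Let $p$ be a prime, and set $q=1/p$ and $E_i=\mathbb F_p^{\gamma_i}$. Choose independent, uniformly random linear maps
$$E_2\xrightarrow{\ \alpha\ }E_1\xrightarrow{\ \beta\ }E_3\xrightarrow{\ \alpha'\ }E_4\xrightarrow{\ \beta'\ }E_2 .$$

A map of rank $k$ factors through $\mathbb F_p^k$, uniquely up to $GL_k(\mathbb F_p)$. So there are $N_aN_b/N_k$ matrices of size $a\times b$ and rank $k$, where $N_a=\prod_{i=0}^{k-1}(p^a-p^i)=p^{ak}\mathcal P_{a-k}/\mathcal P_a$. The probability of rank $k$ is therefore
$$\frac{q^{rs}\,\mathcal P_r\mathcal P_s\mathcal P_k}{\mathcal P_a\mathcal P_b},\qquad r=a-k,\quad s=b-k.$$

Fix $\alpha$ and $\alpha'$, of ranks $k$ and $l$. Then $\alpha'\beta\alpha=0$ exactly when the map $\operatorname{im}\alpha\to E_3/\ker\alpha'$ induced by $\beta$ vanishes. This induced map is uniformly random, so it vanishes with probability $q^{kl}$. Summing over $k$ and $l$, and treating $\beta'\alpha'\beta$ in the same way, we get
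$$\Pr(\alpha'\beta\alpha=0)=\frac{H_\gamma}{\prod_i\mathcal P_{\gamma_i}},\qquad
\Pr(\beta'\alpha'\beta=0)=\frac{H_{\gamma'}}{\prod_i\mathcal P_{\gamma_i}}.$$

Now let $\tau=\operatorname{tr}(\beta'\alpha'\beta\alpha)$. As a linear form in $\beta'$, it is nonzero exactly when $\alpha'\beta\alpha\ne0$. As a linear form in $\alpha$, it is nonzero exactly when $\beta'\alpha'\beta\neq0$. A nonzero linear form takes a nonzero value with probability $1-q$, so
$$(1-q)\Pr(\alpha'\beta\alpha\ne0)=\Pr(\tau\ne0)=(1-q)\Pr(\beta'\alpha'\beta\ne0).$$
Thus the rational functions $H_\gamma$ and $H_{\gamma'}$ agree at $q=1/p$ for every prime $p$, and hence are equal. ∎
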